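\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\operatorname*{\mathbb E}}
\renewcommand{\Pr}{\operatorname*{\mathbb P}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}

\title{An Optimal Separation between Missing and Corrupted\\ Coordinates in Linear Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

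\begin{document}
\maketitle

\begin{abstract}
Diakonikolas, Diakonikolas, Kane, Lee and Pittas showed that in linear regression with isotropic Gaussian covariates, an adversary who erases an $\eta$-fraction of each coordinate is as harmful as one who overwrites those entries. They asked whether this remains true for a general unknown covariance. We show that for polynomial-time algorithms it fails by essentially the largest possible margin.

We describe a class of $d$-dimensional Gaussian regression problems on which a semidefinite program, knowing nothing about the covariance, tolerates a \emph{constant} fraction of erasures in every coordinate. Without label noise it recovers the regressor to any precision. With unbounded time, the same is possible under replacements. But unless $\mathsf{NP}=\mathsf{RP}$, no polynomial-time algorithm beats the zero predictor once a $d^{-1+\eps}$ fraction is replaced, even if it is given the covariance. The exponent is optimal, since standard robust regression handles a fraction of order $1/d$. Our algorithm also attains, for every known covariance and every regressor, the information-theoretic erasure threshold for noiseless recovery up to an absolute constant.
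\end{abstract}

\section{Introduction}\label{sec:intro}

A learner who receives a table with blank cells knows which entries it cannot use. A learner whose table has been tampered with does not. This paper asks how much that knowledge can be worth in Gaussian linear regression.

\paragraph{Incomplete data} In Rubin's classification \cite{Rub76}, the hardest missingness patterns are those that depend on the hidden values. The main resource against them is dependence among the covariates, which lets the visible entries of a sample stand in for the others.

\paragraph{Corrupted data} Efficient regression is possible when a small constant fraction of the \emph{samples} is corrupted \cite{KKM18,BP21}. If corruptions are scattered over \emph{cells} \cite{AVYZ09}, a rate of $1/d$ per coordinate can already touch every sample. Here too one would like to use dependence among the covariates to do better \cite{LPRT21}.

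\begin{definition}[Linear regression]
A sample is a pair $(X,y)$ with $X\sim\cN(0,\Sigma)$ in $\R^d$ and $y=\beta^\top X+\xi$, where $\xi\sim\cN(0,\sigma^2)$ is independent of $X$. The matrix $\Sigma$ may be singular. Errors are measured in the prediction norm $\|v\|_\Sigma=(v^\top\Sigma v)^{1/2}$.
\end{definition}

\begin{definition}[Erasure and replacement]
An adversary sees $n$ independent samples and selects at most $\eta n$ entries in each of the $d+1$ columns, the label column included. In an \emph{$\eta$-erased} dataset the selected entries are shown as $\perp$. In an \emph{$\eta$-replaced} dataset they are overwritten by arbitrary numbers and are not marked.
\end{definition}

For $\Sigma=I$, Diakonikolas, Diakonikolas, Kane, Lee and Pittas \cite{DDKLP25} determined the optimal error in essentially all parameter regimes. It has the same order in the two models, and their upper bounds come from polynomial-time algorithms. Their first open problem is the following.
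\begin{center}
\emph{For a general unknown covariance, are erasures still as hard as replacements?}
\end{center}
With dependent covariates, the first thing to understand is when recovery is possible at all.
\begin{center}
\emph{Given $\Sigma$ and $\beta$, up to which rate $\eta$ can $\beta$ be recovered, and can this be done efficiently?}
\end{center}

\subsection{Our Results}

Both answers involve a fractional packing parameter.

\begin{definition}[Erasure threshold]
Let $a\in\R^d$ and let $K\subseteq\R^d$ be a subspace. A set $S\subseteq[d]$ is \emph{critical} for $(a,K)$ if no vector of $a+K$ vanishes on all of $S$. Define
\[
\tau(a\mid K)=\min_{\nu}\ \max_{j\in[d]}\ \Pr_{S\sim\nu}[j\in S],
\]
where $\nu$ ranges over distributions on critical sets. If no set is critical, put $\tau(a\mid K)=1$.
\end{definition}

The vectors of $\ker\Sigma$ are the linear relations satisfied by $X$. For $K\subseteq\ker\Sigma$, a set is critical when the relations in $K$ do not suffice to compute $a^\top X$ from the coordinates outside it. A learner who does not know $\Sigma$ must discover the relations, and may use earlier ones to find later ones.

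\begin{definition}[Redundancy]\label{def:red}
Let $\gamma\in(0,1]$ and $K_0\subseteq\ker\Sigma$. The pair $(\Sigma,\beta)$ is \emph{$\gamma$-redundant over $K_0$} if there are $k_1,\dots,k_q\in\ker\Sigma$ such that, with $K_j=K_0+\spn(k_1,\dots,k_j)$,
\[
\tau(k_j\mid K_{j-1})\ge\gamma\quad\text{for all }j\in[q],\qquad\text{and}\qquad \tau(\beta\mid K_q)\ge\gamma .
\]
It is \emph{$\gamma$-redundant} if this holds with $K_0=\{0\}$.
\end{definition}

Write $\tau=\tau(\beta\mid\ker\Sigma)$. Every pair is $\tau$-redundant over $\ker\Sigma$, with $q=0$. If $\ker\Sigma$ is spanned by $w$-sparse vectors, the pair is $\min(\tau,1/w)$-redundant.

The parameter $L$ bounds the size of the numbers involved. We assume that $\|\Sigma\|,\|\beta\|,\sigma\le2^L$, and that the $k_j$ and a basis of $K_0$ have $L$-bit rational entries. So does $\Sigma$ whenever it is part of the input.

\begin{theorem}[Main result; combined statement]\label{thm:main}
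There are absolute constants $C_1,\gamma_0>0$ such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item (Missing data) Let $(\Sigma,\beta)$ be $\gamma$-redundant over $K_0$, let $\eta\le\gamma/600$, and let $n\ge C_1d^2\log(2d)$. Given only $L$, a basis of $K_0$ and an $\eta$-erased dataset, an algorithm running in time $\mathrm{poly}(n,L)$ outputs $\hat\beta$ such that, with probability at least $0.99$,
\[
\|\hat\beta-\beta\|_\Sigma\le C_1\sigma\Big((\eta/\gamma)^{1/4}+\sqrt{d/n}\Big)+2^{-L}.
\]
\item (Corrupted data, unbounded time) Under the same hypotheses, an inefficient estimator has the same guarantee on $\eta$-replaced datasets.
\item (Information-theoretic limit) Let $\sigma=0$, $\|\beta\|_\Sigma>0$ and $\tau(\beta\mid\ker\Sigma)<\eta\le1$. There is $\theta>0$ such that, in either model and even given $\Sigma$, every estimator has error at least $\theta\|\beta\|_\Sigma/2$ for one of the regressors $\beta$ and $(1+\theta)\beta$, with probability at least $1/2-o(1)$ as $n\to\infty$.
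\item (Corrupted data, polynomial time) Fix $\eps\in(0,1)$ and let $\eta=d^{-1+\eps}$. Consider an algorithm that receives $\Sigma$ and an $\eta$-replaced dataset of a size $n\ge d$ of its choice, and runs in time $\mathrm{poly}(d,L)$. Suppose it achieves
\[
\|\hat\beta-\beta\|_\Sigma<\|\beta\|_\Sigma
\]
with probability at least $2/3$ on all $\gamma_0$-redundant instances with $\sigma=0$ and $\|\beta\|_\Sigma=1$. Then $\mathsf{NP}=\mathsf{RP}$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
 & Erased, & Replaced, & Replaced,\\
Instances & polynomial time & unbounded time & polynomial time\\
\midrule
$\Sigma=I$ \cite{DDKLP25} & $\Theta(d^{-1/2})$ & $\Theta(d^{-1/2})$ & $\Theta(d^{-1/2})$\\
$\gamma_0$-redundant, $\Sigma$ unknown & $\Theta(1)$ & $\Theta(1)$ & between $\Omega(1/d)$ and $d^{-1+\eps}$\\
\bottomrule
\end{tabular}
\caption{The largest $\eta$ at which non-trivial estimation is possible when $\sigma=0$. The bound $d^{-1+\eps}$ holds for every $\eps>0$ if $\mathsf{NP}\ne\mathsf{RP}$.}
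\end{table}

\paragraph{Missing vs.~Replaced Data} Parts (a) and (d) answer the question of \cite{DDKLP25} negatively for efficient algorithms. For $\eta\le c/d$ only a small constant fraction of the samples is touched, and outlier-robust regression applies \cite{KKM18,BP21}. Part (d) says that in general no efficient algorithm improves on this by a polynomial factor. This holds even on instances where a constant rate is statistically harmless and where knowing the locations would make the problem easy.

\paragraph{The Threshold for Every Known Covariance} Take $K_0=\ker\Sigma$. By parts (a)--(c), for every rational $\Sigma$ and every $\beta$, the threshold for noiseless recovery lies between $\tau/600$ and $\tau$ in both models. So the statistical equivalence of the two models survives at the level of this threshold. Under erasures, one polynomial-time algorithm reaches it on all instances.

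\paragraph{Nature of the Hardness} Part (d) rests on a worst-case assumption, although the clean samples are independent Gaussians. It applies to all efficient estimators and to any polynomial number of samples. The adversary never changes a label. The hard covariances are singular and badly conditioned on their range, and we make no claim about well-conditioned ones. We have not optimized the constants, nor the dependence on $\eta$ in (a).

\subsection{Overview of Techniques}

\paragraph{Regression against all completions} We relax the set of completions of the data to a semidefinite program. Its key constraint says that no small set of samples carries half of the variance in any direction. A relation that is visible in most samples then holds in every feasible completion. By induction, so do all the relations of Definition~\ref{def:red}, although the algorithm never searches for them. We output the regressor whose worst loss over all completions is smallest.

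\paragraph{From sparse vectors to regression} Adding a sparse vector of $\operatorname{range}\Sigma$ to $X$ can change $\beta^\top X$ without violating any relation. Since the budget is per coordinate, the adversary needs many such vectors, spread evenly over the coordinates. From a formula we therefore build a real subspace and a linear functional. If the formula is satisfiable, the functional can be moved by a random vector of the subspace that uses each coordinate with probability about $d^{-1+\eps}$. If it is not, moving the functional takes $\Omega(d)$ coordinates. We place two such subspaces side by side and make them suggest opposite signs for $\beta$. Any useful estimate reveals which formula is satisfiable.

\paragraph{Creating the gap} We represent a signed measure on assignments by its images under a few linear hash maps, tied together by consistency equations. The difficulty is to show that sparse consistent tables come from a sparse measure. Arrange the bits in a matrix. Hashing its rows commutes with hashing its columns, and neither loses much of a small support. It follows that appending a whole row to the row hashes barely enlarges a table. So most entries of a table determine all the rows, and we can subtract true matrices one at a time. This replaces tables on $m$ bits by tables on roughly $\sqrt m$ bits with no loss in the sparsity bound, and we recurse. A layered expander then makes the gap nearly linear and spreads the sparse vectors evenly.

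\subsection{Preliminaries}

Efficient algorithms read samples to polynomially many bits. We treat samples as exact. The constraints of Section~\ref{sec:alg} have enough slack to absorb the rounding, and rounded Gaussians can be sampled with negligible total variation error.

A set $S$ is critical for $(a,K)$ exactly when $a\notin K+\R^{[d]\setminus S}$. Equivalently, some $v\in K^\perp$ supported in $S$ has $a^\top v\ne0$. Averaging over the elements of $J$ gives the following.

\begin{fact}\label{fact:tau}
If every critical set contains at least a $\rho$-fraction of a fixed nonempty set $J$, then $\tau(a\mid K)\ge\rho$. In particular, $\tau(a\mid K)\ge1/w$ if $a$ is $w$-sparse.
\end{fact}

A \emph{measure} on a finite set is a real function on it, possibly with negative values. Its \emph{atoms} are the points of its support, and $|\mu|$ is their number. The image of $\mu$ under a map $f$ is $f_*\mu(u)=\sum_{f(x)=u}\mu(x)$, and $|f_*\mu|\le|\mu|$. We use one more counting fact.

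\begin{fact}\label{fact:count}
For a map $f$ on a finite set $A$, at most $2(|A|-|f(A)|)$ elements share their image with another element.
\end{fact}

\section{Warm-up: Regression against All Completions and Proof of Theorem~\ref{thm:main}(a)--(c)}\label{sec:alg}

Let $z_i=(X^{(i)},y^{(i)})\in\R^{d+1}$ be the clean samples, and let $O_i$ be the set of observed positions of $z_i$. We identify $k\in\R^d$ with $(k,0)$. The slack $\zeta=2^{-\mathrm{poly}(d,L)}$ is fixed below.

For a tuple $W=(W_1,\dots,W_n)$ of positive semidefinite matrices of order $d+1$, write $\bar W=\frac1n\sum_iW_i$. Let $\cW$ be the set of such tuples that satisfy the following constraints.
\begin{enumerate}[label=(C\arabic*)]
\item $W_i$ agrees with $z_iz_i^\top+\zeta I$ on $O_i\times O_i$.
\item The polynomial
\[
p_W(w,v)=6(n+\|w\|^2)\,v^\top\bar Wv-2\sum_iw_i\,v^\top W_iv
\]
in $w\in\R^n$ and $v\in\R^{d+1}$ is a sum of squares of linear combinations of the monomials $v_j$ and $w_iv_j$.
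\item $\tr\bar W\le10^4d\,8^L$, and $k^\top\bar Wk\le2\zeta\|k\|^2$ for each given basis vector $k$ of $K_0$.
\end{enumerate}
The algorithm outputs a vector $\hat\beta$ that minimizes, to within $\zeta$ and over $\|b\|\le2^L$, the convex function
\[
F(b)=\max_{W\in\cW}\ \|(b,-1)\|_{\bar W}^2 .
\]

Constraint (C2) is a version of certifiable hypercontractivity \cite{KSS18,KKM18} that is linear in $W$. Substituting $w=\mathbf 1_T/\sqrt\rho$ into $p_W\ge0$ gives
\begin{equation}\label{eq:spread}
\frac1n\sum_{i\in T}W_i\preceq6\sqrt\rho\;\bar W\qquad\text{whenever }|T|\le\rho n .
\end{equation}
The next lemma concerns only the clean data. It is proved in Appendix~\ref{app:proofs}, and we condition on its conclusion.

\begin{lemma}\label{lem:good}
Let $\hat\sigma^2=\frac1n\sum_i\xi_i^2$. With probability at least $0.99$, the tuple $(z_iz_i^\top)_i$ satisfies (C2), $\frac1n\sum_i\|z_i\|^2\le3000\,d\,8^L$, $\hat\sigma\le2\sigma$, and for all $b\in\R^d$,
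\begin{equation}\label{eq:loss}
\frac1n\sum_i\big((b,-1)^\top z_i\big)^2\ge\hat\sigma^2-O\big(\sigma\sqrt{d/n}\big)\|b-\beta\|_\Sigma+\tfrac12\|b-\beta\|_\Sigma^2 .
\end{equation}
\end{lemma}

\paragraph{Feasibility and Running Time} Put $W_i^*=z_iz_i^\top+\zeta I$. The term $\zeta I$ adds
\[
\zeta\|v\|^2\Big(\sum_i(1-w_i)^2+5n+5\|w\|^2\Big)
\]
to $p_W$. So $W^*\in\cW$, and $p_{W^*}$ has a Gram matrix that is at least $5\zeta I$.

Consider the set of pairs consisting of $W\in\cW$ and a positive semidefinite Gram matrix of $p_W$. It is bounded, by (C3) and because the diagonal entries of the Gram matrix are coefficients of $p_W$. Within the affine space of its equality constraints, it contains a ball of radius $\zeta/\mathrm{poly}(n)$. The ellipsoid method \cite{GLS88} therefore evaluates $F$, and minimizes it, to the required accuracy in time $\mathrm{poly}(n,L)$.

\paragraph{Learning One Relation at a Time} Drop any $k_j$ that lies in $K_{j-1}$. Then $q\le d$, and the given basis of $K_0$ together with $k_1,\dots,k_j$ is a basis of $K_j$. Put $\alpha=12\sqrt{\eta/\gamma}\le1/2$. For use in part (b), we allow erasures at rate $2\eta$.

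\begin{lemma}\label{lem:step}
There is $\Lambda=2^{\mathrm{poly}(d,L)}$ with the following property. Let $W\in\cW$ for a $2\eta$-erased dataset, and let $(a,K)$ be $(k_j,K_{j-1})$ or $((\beta,-1),K_q)$. If $\theta\ge\sqrt\zeta$ and every basis vector $k$ of $K$ has $\|k\|_{\bar W}\le\theta$, then
\[
\sqrt{1-\alpha}\,\|a\|_{\bar W}\le\Big(\frac1n\sum_i(a^\top z_i)^2\Big)^{1/2}+\Lambda\theta .
\]
\end{lemma}

\begin{proof}
Let $T_0$ be the set of samples whose erased covariates form a critical set for $K$ and the first $d$ entries of $a$. If $T_0$ is nonempty, a uniformly random one of these sets contains each coordinate with probability at most $2\eta n/|T_0|$. The threshold is at least $\gamma$, so $|T_0|\le2\eta n/\gamma$. Adding the samples with an erased label gives a set $T$ with $|T|\le4\eta n/\gamma$. By \eqref{eq:spread},
\[
(1-\alpha)\|a\|_{\bar W}^2\le\frac1n\sum_{i\notin T}\|a\|_{W_i}^2 .
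\]
For $i\notin T$ there is $\kappa_i=\sum_kc_{ik}k\in K$ such that $a-\kappa_i$ is supported on $O_i$. By Cramer's rule we may take $|c_{ik}|\le2^{\mathrm{poly}(d,L)}$. Since $\kappa_i^\top z_i=0$, constraint (C1) gives
\[
\|a\|_{W_i}\le\|a-\kappa_i\|_{W_i}+\|\kappa_i\|_{W_i}\le|a^\top z_i|+\sqrt\zeta\,\|a-\kappa_i\|+\sum_k|c_{ik}|\,\|k\|_{W_i}.
\]
Minkowski's inequality over $i\notin T$ finishes the proof.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}(a)} Fix $W\in\cW$. By (C3), the basis vectors of $K_0$ have $\bar W$-norm at most $2^{\mathrm{poly}(d,L)}\sqrt\zeta$. Since $k_j^\top z_i=0$ for all $i$, at most $d$ applications of Lemma~\ref{lem:step} give a bound of the same form for all the $k_j$. One more application gives
\[
F(\beta)\le\frac{(\hat\sigma+\rho)^2}{1-\alpha},\qquad\rho=2^{\mathrm{poly}(d,L)}\sqrt\zeta .
\]
On the other hand $W^*\in\cW$, so $F(\hat\beta)$ is at least the left side of \eqref{eq:loss} at $b=\hat\beta$. Write $e=\|\hat\beta-\beta\|_\Sigma$. From $F(\hat\beta)\le F(\beta)+\zeta$ we obtain
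\[
\tfrac12e^2\le O\big(\sigma\sqrt{d/n}\big)\,e+2\alpha\hat\sigma^2+4\hat\sigma\rho+2\rho^2+\zeta .
\]
Hence $e=O\big(\sigma\sqrt\alpha+\sigma\sqrt{d/n}\big)+O\big(\sqrt{\sigma\rho+\rho^2+\zeta}\big)$. Choose $\zeta$ so that the last term is at most $2^{-L}$. \qed

\paragraph{Proof of Theorem~\ref{thm:main}(b)} Let $\Omega$ be the set of replaced cells. For each set $\Omega'$ with at most $\eta n$ cells per column, erase $\Omega'$ from the corrupted data and form the set of tuples satisfying (C1)--(C3). Define $F$ using the union of these sets. The union contains $W^*$, by taking $\Omega'=\Omega$. Each of its members is feasible for the clean data with $\Omega\cup\Omega'$ erased, so Lemma~\ref{lem:step} applies to it. The error analysis in (a) used only these two properties. \qed

\paragraph{Proof of Theorem~\ref{thm:main}(c)} Let $\nu$ attain $\tau=\tau(\beta\mid\ker\Sigma)$, and draw $S\sim\nu$ independently of $X$. Let $Q_\theta$ be the law of $(S,X_{[d]\setminus S},(1+\theta)\beta^\top X)$. Because $S$ is critical, $\beta^\top X$ has positive conditional variance given $X_{[d]\setminus S}$. By Scheff\'e's lemma, $Q_\theta\to Q_0$ in total variation as $\theta\to0$. Fix $\theta>0$ for which the distance is at most $(\eta-\tau)/2$.

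Suppose the true law is $Q\in\{Q_0,Q_\theta\}$. For each sample the adversary erases $S$. It keeps the resulting observation with probability $\mathrm d\min(Q_0,Q_\theta)/\mathrm dQ$, and otherwise erases the whole sample. The output has the same law in both cases. Each entry is erased with probability at most $(\tau+\eta)/2<\eta$, so the budget is respected with probability $1-o(1)$. The two regressors are at distance $\theta\|\beta\|_\Sigma$, which gives the claim. A replacing adversary writes $0$ in place of $\perp$. \qed

\section{Core Gap Construction}\label{sec:core}

In the next proposition, the exponent $c_0$ does not depend on $C$. This is what will make the final separation tight.

\begin{proposition}\label{prop:core}
There is an absolute constant $c_0$ such that the following holds for every integer $C\ge9$. Given a 3-CNF formula $\Phi$ on $p\ge p_0(C)$ variables, one can compute in polynomial time integer equations for a subspace $V_0\subseteq\R^N$, and a coordinate functional $\phi_0$, such that:
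\begin{itemize}
\item if $\Phi$ is satisfiable, some $x^*\in V_0\cap\{0,1\}^N$ has $\phi_0(x^*)=1$ and at most $p^{c_0}$ nonzero entries;
\item otherwise, every $x\in V_0$ with $\phi_0(x)\ne0$ has more than $p^C$ nonzero entries.
\end{itemize}
Here $N\ge p$ is a power of $p$ whose exponent depends only on $C$.
\end{proposition}

Throughout this section,
\[
\ell=p^C,\qquad t=\lceil\log_2(2\ell)\rceil,\qquad s=3t .
\]

\paragraph{Hashing Sparse Measures} We use the following theorem of Guruswami, Umans and Vadhan.

\begin{fact}[{\cite[Theorem 3.3]{GUV09}}]\label{fact:guv}
Let $E\in\F_D[Y]$ be irreducible of degree $m$, and let $h\ge2$ and $u\ge1$ be integers. For $a\in\F_D$ and $f\in\F_D[Y]$ of degree less than $m$, put $g_a(f)=\big((f^{h^i}\bmod E)(a)\big)_{0\le i<u}$. Then every set $A$ of at most $h^u$ such polynomials satisfies
\[
\sum_{a\in\F_D}|g_a(A)|\ge\big(D-(m-1)(h-1)u\big)|A| .
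\]
\end{fact}

Given $m$ with $30s<m\le p$, put $\delta=m^{-3}$. Let $h$ be the least power of two that is at least $mt/\delta$, and take $D=h^2$ and $u=\lceil t/\log_2h\rceil$. Then $h\le2m^4$ and $D\le4m^8$, and the output has at most $2t+2\log_2h\le s$ bits. Since $h$ and $D$ are powers of two, the maps are $\F_2$-linear, as observed by Cheraghchi \cite{Che10}. We obtain efficiently computable linear maps $g_1,\dots,g_D:\F_2^m\to\F_2^s$ with
\begin{equation}\label{eq:hash}
\E_a|g_a(A)|\ge(1-\delta)|A|\qquad\text{whenever }|A|\le2^t .
\end{equation}
Shorter inputs are padded with zeros.

\begin{lemma}\label{lem:hash}
Let $\mu$ be a measure with $|\mu|\le2^t$ on tuples $(\omega,x_1,\dots,x_e)$, where $x_i\in\F_2^m$. Let $\mu_a$ be its image under the map that applies $g_a$ to every $x_i$ and keeps $\omega$. Then $\E_a|\mu_a|\ge(1-2e\delta)|\mu|$. In particular, if $2e\delta<1$ and all the $\mu_a$ vanish, then $\mu=0$.
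\end{lemma}

\begin{proof}
Fix $i$. List the values of $x_i$ that occur among the atoms, in order of their multiplicities $c_1\ge c_2\ge\cdots$. Call a value \emph{lost} if it has the same hash as an earlier value. By \eqref{eq:hash}, on average at most $\delta j$ of the first $j$ values are lost. So the average number of atoms whose $x_i$ is lost is at most $\sum_j(c_j-c_{j+1})\delta j=\delta|\mu|$.

Atoms with no lost entry have distinct images. The image of the support therefore has average size at least $(1-e\delta)|\mu|$. By Fact~\ref{fact:count}, on average at least $(1-2e\delta)|\mu|$ atoms share their image with no other atom. Each of these gives an atom of $\mu_a$.
\end{proof}

\paragraph{Systems of Marginals} A \emph{system} is a finite directed multigraph. Each node $v$ carries a finite $\F_2$-vector space $E_v$, and each arrow $v\to v'$ carries a linear map $f:E_v\to E_{v'}$. The \emph{size} is the number of nodes and arrows, and the \emph{width} is $\max_v\dim E_v$.

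A \emph{solution} assigns to each node a measure $\mu_v$ on $E_v$ such that $f_*\mu_v=\mu_{v'}$ for every arrow. Its \emph{weight} is $\sum_v|\mu_v|$. In a \emph{point solution}, every $\mu_v$ is a unit point mass.

Some nodes, of dimension at most $s+3$, are designated as \emph{terminals}. A system $\cG'$ \emph{simulates} $\cG$ if it has the same terminals and both of the following hold.
\begin{itemize}
\item Every point solution of $\cG$ agrees on the terminals with a point solution of $\cG'$.
\item Every solution of $\cG'$ of weight at most $\ell$ agrees on the terminals with a solution of $\cG$ of weight at most $\ell$.
\end{itemize}
Simulation is transitive. We will simulate a system of width $p$ by one of width $O(s)$.

\paragraph{The Gadget} Fix $m$ with $30s<m\le p$ and the corresponding maps $g_a$. We store $m$ bits in a matrix $Z\in\F_2^{B\times B'}$ with rows $Z_i$, and use a set of seeds $\cA\subseteq[D]^B$. There are two cases.
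\begin{itemize}
\item \emph{Square case}, $m\ge s^5$. Here $B=B'=\lceil\sqrt m\rceil$, and $\cA$ consists of the constant tuples.
\item \emph{Two-row case}, $m<s^5$. Here $B=2$, $B'=\lceil m/2\rceil$ and $\cA=[D]^2$.
\end{itemize}
Let $\lambda:\F_2^{B\times B'}\to\F_2^s$ be linear, and write $\lambda(Z)=\sum_i\lambda_i(Z_i)$. Put $w(Z)=(\lambda_i(Z_i))_{i\le B}$ and $H_a(Z)=(g_{a_i}(Z_i))_{i\le B}$. For $a,a'\in\cA$ and $i\in[B]$, define the linear maps
\[
A_a=(w,H_a),\qquad P_{a,a'}=(w,H_a,H_{a'}),\qquad T_{a,a',i}=(w,H_a,H_{a'},Z_i).
\]
We call the $A_a$ \emph{anchors}. For each $(a,a',i)$ and each $b,c\in[D]$ we define three more maps. In the square case, $G_b$ is the $s\times B$ matrix of $g_b$, so that $H_a(Z)=ZG_a^\top$. In the two-row case, $i'$ is the row index other than $i$.
\[
\begin{array}{c|l|l}
 & \text{square case} & \text{two-row case}\\ \hline
T^1 & (w,\ G_bZG_a^\top,\ G_bZG_{a'}^\top,\ Z_i) & (w,\ g_b(Z_i),\ g_{a_{i'}}(Z_{i'}),\ g_{a'_{i'}}(Z_{i'}))\\[2pt]
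T^2 & (w,\ G_bZ,\ Z_i) & (w,\ g_b(Z_i),\ Z_{i'})\\[2pt]
T^3 & (w,\ G_bZG_c^\top,\ Z_iG_c^\top) & (w,\ g_b(Z_i),\ g_c(Z_{i'}))
\end{array}
\]
The \emph{gadget of $\lambda$} has one node for each of these maps $\psi$, and the space at that node is the image of $\psi$. Whenever $\psi'=f\circ\psi$ for two distinct nodes, there is an arrow $\psi\to\psi'$ carrying $f$. Each matrix $Z$ defines a point solution, with its mass at $\psi(Z)$.

The gadget has size $m^{O(1)}$. In the square case its width is at most $4Bs\le8m^{0.7}\le m^{3/4}$, because $p$ is large. In the two-row case its width is at most $\lceil m/2\rceil+6s\le3m/4$.

\begin{lemma}[Sparse solutions come from sparse measures]\label{lem:gadget}
Let $(\mu_\psi)$ be a solution of the gadget with weight $\omega\le\ell$. Then there is a measure $\nu$ on $\F_2^{B\times B'}$ with $|\nu|\le\omega$ and $(A_a)_*\nu=\mu_{A_a}$ for every $a\in\cA$.
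\end{lemma}

\begin{proof}
First consider any solution in which every measure has at most $2^t$ atoms and $M:=\E_{a\in\cA}|\mu_{A_a}|$ is positive. Put $\theta=16s\delta$.

\emph{Step 1: no table is much larger than the average anchor.} Fix $T=T_{a,a',i}$ and choose $b,c$ uniformly. In both cases the following hold.
\begin{itemize}
\item $T^1$ arises from $T$ by applying $g_b$ to at most $2s$ strings. In the square case these are the columns of $H_a$ and $H_{a'}$. In the two-row case the only string is $Z_i$, and we first delete the two components of $H_a,H_{a'}$ that are functions of $Z_i$.
\item $T^1$ is a function of $T^2$, and $T^2$ does not depend on $c$.
\item $T^3$ arises from $T^2$ by applying $g_c$ to at most $s+1$ strings.
\item $T^3$ is a function of an anchor $A_{a''}$ with $a''$ uniform in $\cA$. Take $a''=(c,\dots,c)$ in the square case, and $a''_i=b$, $a''_{i'}=c$ in the two-row case.
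\end{itemize}
Two applications of Lemma~\ref{lem:hash} give
\[
M\ge\E|\mu_{T^3}|\ge(1-4s\delta)\E|\mu_{T^2}|\ge(1-4s\delta)\E|\mu_{T^1}|\ge(1-4s\delta)^2|\mu_T| .
\]
Consequently, for all $a,a',i$,
\begin{equation}\label{eq:closure}
|\mu_{P_{a,a'}}|\le|\mu_{T_{a,a',i}}|\le(1+\theta)M .
\end{equation}

\emph{Step 2: one matrix appears in most anchors.} Fix $a$ with $|\mu_{A_a}|\ge M$. An atom $u$ of $\mu_{A_a}$ has nonzero mass, so at least one atom of $\mu_{T_{a,a',i}}$ lies above it. Call $u$ \emph{$a'$-rigid} if there is exactly one such atom for every $i$. By \eqref{eq:closure}, for each $a'$ all but at most $B\theta M$ atoms are $a'$-rigid. If $u$ is $a$-rigid, let $Z(u)$ be the matrix whose $i$-th row is the last component of the atom of $\mu_{T_{a,a,i}}$ above $u$.

Suppose $u$ is both $a$-rigid and $a'$-rigid. The node $T_{a,a',i}$ has arrows to $T_{a,a,i}$ and to $P_{a,a'}$. By the first arrow, its atom above $u$ has last component $Z(u)_i$. By the second, $\mu_{P_{a,a'}}$ has a single atom $\tilde u$ above $u$, of mass $\mu_{A_a}(u)$.

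Let $u'$ be the image of $\tilde u$ at the node $A_{a'}$. The space at $T_{a,a',i}$ is the image of that map, so the components of $u'$ belonging to row $i$ are $\lambda_i(Z(u)_i)$ and $g_{a'_i}(Z(u)_i)$. This holds for every $i$, so $u'=A_{a'}(Z(u))$. If no other atom of $\mu_{P_{a,a'}}$ maps to $u'$, then
\begin{equation}\label{eq:match}
\mu_{A_{a'}}\big(A_{a'}(Z(u))\big)=\mu_{A_a}(u).
\end{equation}

By Fact~\ref{fact:count}, at most $2(|\mu_{P_{a,a'}}|-|\mu_{A_{a'}}|)$ atoms of $\mu_{P_{a,a'}}$ share their image at $A_{a'}$. By \eqref{eq:closure}, this number averages at most $2\theta M$ over $a'$. So for a uniform atom $u$ and a uniform $a'$, the matrix $Z(u)$ is defined and \eqref{eq:match} holds, except with probability at most
\[
(2B+2)\theta\le64s/m^2<1/2 .
\]
Hence there are a matrix $Z$ and a number $\kappa\ne0$ with $\mu_{A_{a'}}(A_{a'}(Z))=\kappa$ for more than half of the $a'$.

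\emph{Step 3: subtract and repeat.} Subtract $\kappa$ times the point solution of $Z$. The result is again a solution. More than half of the anchors lose an atom, and no node gains more than one. So $\sum_a|\mu_{A_a}|$ strictly decreases.

Now start from the given solution and repeat this step while $M>0$. There are at most $\omega$ steps. Every measure thus has at most $2\omega\le2^t$ atoms throughout, as Step 1 requires. At the end all anchors vanish, and the subtracted point masses sum to the desired $\nu$.
\end{proof}

\begin{lemma}[Width reduction]\label{lem:width}
Let $30s<m\le p$. A system of width at most $m$ is simulated by an efficiently computable system whose size is larger by a factor $m^{O(1)}$. The new width is at most $m^{3/4}$ if $m\ge s^5$, and at most $3m/4$ otherwise.
\end{lemma}

\begin{proof}
Fix a basis of every $E_v$, and delete isolated non-terminal nodes.

First replace each arrow $f:v\to v'$ by $D$ new \emph{link} nodes with space $\F_2^s$. The $c$-th link receives an arrow $g_c\circ f$ from $v$ and an arrow $g_c$ from $v'$. Point solutions extend. In a solution of weight at most $\ell$, the measure $f_*\mu_v-\mu_{v'}$ has at most $2\ell$ atoms and all its hashes vanish. It is zero by Lemma~\ref{lem:hash}. So this is a simulation, and now every arrow goes from an old node to a link.

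Next, replace each old non-terminal node $v$ as follows. Fix a linear surjection $\F_2^{B\times B'}\to E_v$, so that every arrow leaving $v$ becomes a linear map $\lambda:\F_2^{B\times B'}\to\F_2^s$. For each such arrow, insert a separate gadget of $\lambda$. Join its anchors to the link by the map $(w,H)\mapsto\sum_iw_i$. Also create a node $(v,a)$ with space $\F_2^{Bs}$ for every $a\in\cA$. It receives the arrow $(w,H)\mapsto H$ from the anchor $A_a$ of each gadget of $v$. The size and width are as claimed. A point solution extends by lifting its point in $E_v$ to a matrix.

Take a solution of the new system of weight at most $\ell$. Lemma~\ref{lem:gadget} gives a measure $\nu_\lambda$ for each gadget, and $\lambda_*\nu_\lambda$ is the measure at the corresponding link. For two gadgets of $v$, the difference $\nu_\lambda-\nu_{\lambda'}$ has at most $2\ell$ atoms, and its image under every $H_a$ is zero. Apply Lemma~\ref{lem:hash} with $e=B$, using the constant tuples $a$. It gives $\nu_\lambda=\nu_{\lambda'}$.

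Let $\mu_v$ be the image in $E_v$ of this common measure. Then all arrows leaving $v$ are satisfied. Moreover $|\mu_v|$ is at most the weight of one gadget of $v$, so the total weight is at most $\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Start with a root node carrying $\F_2^p$, and use the maps $g_a$ for $m=p$. For each clause $Q$ and each $a\in[D]$, add a terminal with space $\F_2^{s+3}$. It receives from the root the arrow $x\mapsto(g_a(x),x_Q)$, where $x_Q$ lists the values of the variables of $Q$. Call a point of this terminal \emph{forbidden} if its last three bits falsify $Q$. Add one more terminal $o$ with the zero space, and an arrow from the root to $o$. This system has size $p^{O(1)}$.

Apply Lemma~\ref{lem:width} until the width is at most $30s$. In the square steps the width bounds are at most $p,p^{3/4},p^{9/16},\dots$, and their product is at most $p^4$. There follow $O(\log s)$ two-row steps with $m<s^5$. These multiply the size by $2^{O(\log^2s)}$, which is at most $p$ for $p\ge p_0(C)$. So the final size is at most $p^{c_0}$ for an absolute constant $c_0$.

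Let $V_0$ be the space of solutions of the final system that vanish at all forbidden points, and let $\phi_0$ be the mass at $o$. There are at most $p^{c_0}2^{30s}=p^{O(C)}$ coordinates. We pad with coordinates constrained to be zero to reach a fixed power $N$ of $p$.

A satisfying assignment gives a point solution, which is the required $x^*$. Conversely, suppose $x\in V_0$ has $\phi_0(x)\ne0$ and at most $\ell$ nonzero entries. By simulation, its terminal measures come from a measure $\mu$ at the root with $|\mu|\le\ell$ and nonzero total mass. For any clause $Q$, the restriction of $\mu$ to the assignments that falsify $Q$ has image zero under every $g_a$. By Lemma~\ref{lem:hash}, this restriction is zero. So every atom of $\mu$ satisfies $\Phi$, and there is at least one atom.
\end{proof}

\section{Proof of part (d) of Theorem~\ref{thm:main}}\label{sec:hard}

We use a standard fact about random graphs, proved in Appendix~\ref{app:proofs}.

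\begin{lemma}\label{lem:exp}
Let $N,U\ge1$ be integers and $\Delta=\lceil2\log_2N\rceil+30$. Choose independent uniform permutations $\pi_{j,a}$ of $[U]$ for $j\in[N]$ and $a\in[\Delta]$. Join each left vertex $(u,j)\in[U]\times[N]$ to the right vertices $\pi_{j,1}(u),\dots,\pi_{j,\Delta}(u)\in[U]$. With probability at least $0.999$, every left set $A$ with $|A|\le U/(512\Delta)$ has at least $3\Delta|A|/4$ neighbors, of which at least $\Delta|A|/2$ receive exactly one edge from $A$.
\end{lemma}

\begin{proposition}\label{prop:flat}
Let $\gamma_0=2^{-25}$ and fix $\eps\in(0,1)$. Given a 3-CNF formula $\Phi$ on $p\ge p_0(\eps)$ variables, a randomized polynomial-time algorithm outputs integer vectors $k_1,\dots,k_q,\phi\in\R^{d'}$, where $d'\ge p$ depends only on $p$ and $\eps$. Let $V=\{k_1,\dots,k_q\}^\perp$. With probability at least $0.99$, the following hold.
\begin{enumerate}[label=(\roman*)]
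\item $\tau(k_j\mid\spn(k_1,\dots,k_{j-1}))\ge\gamma_0$ for every $j$.
\item If $\Phi$ is unsatisfiable, every $v\in V$ with $\phi^\top v\ne0$ has at least $\gamma_0d'$ nonzero entries.
\item If $\Phi$ is satisfiable, there is a random vector $e\in V$ with $\phi^\top e=1$, $\|e\|\le2^{\mathrm{poly}(p)}$, and $\Pr[e_j\ne0]\le(d')^{-1+\eps}/8$ for every $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:core} with $C\ge\max(9,2(c_0+1)/\eps)$, and put $\ell=p^C$. Choose a constant $r$ such that $U=\ell^r$ satisfies $U^{\eps/2}\ge N^2$. Take the permutations of Lemma~\ref{lem:exp} for $(N,U)$. We use that lemma twice in this proof, and assume that both graphs expand.

\emph{Layers.} Introduce variables $x_{h,u}\in\R^N$ for $h\in[r]$ and $u\in[U]$. The \emph{equations at $u$} are
\begin{equation}\label{eq:layers}
x_{h,u}\in V_0\quad(h\le r),\qquad\quad
\phi_0(x_{h+1,u})=\sum_{j\in[N]}\sum_{a\in[\Delta]}\big(x_{h,\pi_{j,a}^{-1}(u)}\big)_j\quad(h<r).
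\end{equation}
The functional is $\phi=\sum_u\phi_0(x_{1,u})$. The \emph{bundle at $u$} is the list of the scalars $(x_{h,u})_j$ for all $h,j$, followed by the scalars $(x_{h,\pi_{j,a}^{-1}(u)})_j$ for all $h,j,a$. It has length $P=rN(\Delta+1)$ and contains every variable that occurs in the equations at $u$.

\emph{Blocks.} Apply Lemma~\ref{lem:exp} with $(2,P)$ in place of $(N,U)$, so that the left degree is $32$. Let $\Gamma$ be the $P\times2P$ matrix of edge multiplicities. Its rows are $64$-sparse. A nonzero vector of $\ker\Gamma$ has more than $P/2^{14}$ nonzero entries, since otherwise some row meets its support exactly once. As $\dim\ker\Gamma\ge P$, we can fix $P$ coordinates onto which $\ker\Gamma$ projects surjectively.

The space $\R^{d'}$, with $d'=2PU$, has one block of length $2P$ for each $u$. The $P$ fixed coordinates of block $u$ hold the bundle at $u$. The vectors $k_j$ are the following equations, in this order:
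\begin{enumerate}
\item every block lies in $\ker\Gamma$;
\item any two copies of the same variable are equal;
\item for every $u$, the equations at $u$ hold for the copies in block $u$.
\end{enumerate}
We write $\phi$ using any one copy of each variable.

\emph{Proof of (i).} Equations of the first two kinds are $64$-sparse, so Fact~\ref{fact:tau} applies. Let $S$ be critical for an equation of the third kind at $u$. Then $S$ supports a vector that satisfies all earlier equations and violates this one. Block $u$ of that vector is a nonzero element of $\ker\Gamma$. So $S$ contains at least a $2^{-15}$ fraction of block $u$, and Fact~\ref{fact:tau} applies again.

\emph{Proof of (ii).} Let $\phi^\top v\ne0$, and put $A_h=\{(u,j):(x_{h,u})_j\ne0\}$. Some $\phi_0(x_{1,u})$ is nonzero, so $|A_1|>\ell$. Suppose $h<r$ and $|A_h|\le U/(512\Delta)$. Then for at least $|A_h|$ values of $u$, the sum in \eqref{eq:layers} has exactly one nonzero term. For these $u$ we have $\phi_0(x_{h+1,u})\ne0$, so $|A_{h+1}|>\ell|A_h|$.

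Since $\ell^r=U$, some $A_h$ must have more than $U/(512\Delta)$ elements. It has at least $\frac34\Delta\lfloor U/(512\Delta)\rfloor\ge U/1000$ neighbors. Each neighbor has a nonzero bundle, so at least a $2^{-15}$ fraction of its block is nonzero. This gives at least $2^{-25}d'$ nonzero entries.

\emph{Proof of (iii).} Choose $u_0\in[U]$ uniformly. Put $x_{1,u_0}=x^*$, and $x_{1,u}=0$ for $u\ne u_0$. Inductively, let $x_{h+1,u}$ be $x^*$ times the sum in \eqref{eq:layers}. Extend each bundle to an element of $\ker\Gamma$ by a fixed rational linear map of polynomial bit length. This defines $e\in V$ with $\phi^\top e=1$ and $\|e\|\le2^{\mathrm{poly}(p)}$.

Block $u$ is nonzero only if $u$ is the image of $u_0$ under a composition of at most $r$ permutations $\pi_{j,a}$ with $x^*_j\ne0$. The number of such compositions is at most
\[
2(p^{c_0}\Delta)^r\le2p^{(c_0+1)r}\le2U^{\eps/2},
\]
and each sends $u_0$ to $u$ with probability $1/U$. For large $p$ we have $32P\le N^2\le U^{\eps/2}$. Therefore
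\[
\Pr[e_j\ne0]\le\frac{2U^{\eps/2}}{U}=\frac{4PU^{\eps/2}}{d'}\le\frac{U^\eps}{8d'}\le\frac{(d')^{-1+\eps}}8 .\qedhere
\]
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}(d)} It suffices to solve the following problem with probability at least $0.6$: given formulas $\Phi_1,\Phi_2$ on $p$ variables, exactly one of which is satisfiable, identify that one. Indeed, following Selman \cite{Sel79}, we can amplify the success probability and then fix the variables of a satisfiable formula one at a time, comparing the two choices at each step. When both choices are satisfiable any answer is correct, and we stop the procedure at its time bound. The final assignment can be checked, so $\mathsf{NP}=\mathsf{RP}$.

\emph{The covariance.} Apply Proposition~\ref{prop:flat} to both formulas, obtaining $(V_1,\phi_1)$ and $(V_2,\phi_2)$. Its conclusions hold for both with probability at least $0.98$, and we assume that they do. If $\phi_i$ vanishes on $V_i$, then $\Phi_i$ is unsatisfiable and we are done. Otherwise compute $c_i\in V_i$ with $\phi_i^\top c_i=1$, and a matrix $B_i$ whose columns form a basis of $V_i\cap\phi_i^\perp$. Put $d=2d'$ and $\eta=d^{-1+\eps}$. Let $\Sigma$ be the covariance of
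\[
X=(g\,c_1+RB_1z_1,\ \ g\,c_2+RB_2z_2).
\]
Here $g\sim\cN(0,1)$ and the standard Gaussian vectors $z_1,z_2$ are independent, and the integer $R=2^{\mathrm{poly}(p)}$ is chosen below. All numbers have at most $L=\mathrm{poly}(p)$ bits.

\emph{The test.} Run the assumed algorithm on $\Sigma$ and on independent samples of the form
\begin{equation}\label{eq:sim}
\tilde X=(-y\,c_1+RB_1z_1,\ \ y\,c_2+RB_2z_2),\qquad y\sim\cN(0,1),
\end{equation}
where $y$ is independent of $z_1,z_2$. Answer $\Phi_1$ if $\hat\beta^\top(c_1,c_2)>0$, and $\Phi_2$ otherwise.

\emph{Suppose $\Phi_1$ is the satisfiable formula.} Take $\beta=(0,\phi_2)$ and $\sigma=0$, so that $y=g$ and $\|\beta\|_\Sigma=1$. The equations of $V_2$, placed on the second half of the coordinates, lie in $\ker\Sigma$. By (i), (ii) and Fact~\ref{fact:tau}, they show that $(\Sigma,\beta)$ is $\gamma_0$-redundant.

We show that an adversary can turn clean samples into \eqref{eq:sim}. For each sample it draws a fresh $e\in V_1$ as in (iii), and subtracts $2ye$ from the first half of $X$. This changes each coordinate with probability at most $\eta/4$. Write $c_1-e=B_1\omega$, where $\|\omega\|\le2^{\mathrm{poly}(p)}$. The first half has become
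\[
-y\,c_1+RB_1(z_1+2y\omega/R).
\]
Given $(y,e)$, the law of $z_1+2y\omega/R$ is within total variation distance $|y|\,\|\omega\|/R$ of the standard Gaussian. Take $R$ at least $4d$ times the a priori bound on $\|\omega\|$. Then this distance has mean at most $1/(4d)\le\eta/4$.

Using a maximal coupling, the adversary rewrites the first half with probability at most $\eta/4$ and obtains exactly the law \eqref{eq:sim}. In total, each coordinate is changed with probability at most $\eta/2$, independently across samples. Since $n\ge d$, a Chernoff bound shows that the budget is exceeded with probability at most $d\exp(-d^\eps/6)=o(1)$.

So $\|\hat\beta-\beta\|_\Sigma<1$ with probability at least $2/3-o(1)$. Note that $(c_1,c_2)=\E[gX]$. By Cauchy--Schwarz,
\[
|(\hat\beta-\beta)^\top(c_1,c_2)|\le\|\hat\beta-\beta\|_\Sigma<1=\beta^\top(c_1,c_2),
\]
and the test answers $\Phi_1$.

\emph{Suppose $\Phi_2$ is the satisfiable formula.} Take $\beta=(-\phi_1,0)$, so that $y=-g$. Now the equations of $V_1$ show $\gamma_0$-redundancy. The first half of $X$ already has the form in \eqref{eq:sim}. The adversary draws $e\in V_2$ and subtracts $2ge$ from the second half, followed by the same coupling. This again produces \eqref{eq:sim}. Since $\beta^\top(c_1,c_2)=-1$, the test answers $\Phi_2$ whenever the algorithm succeeds.

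In both cases the test is correct with probability at least $2/3-0.02-o(1)>0.6$. \qed

\begin{thebibliography}{DDKLP25}\small
\bibitem[ABN+92]{ABNNR92} N.~Alon, J.~Bruck, J.~Naor, M.~Naor and R.~Roth. Construction of asymptotically good low-rate error-correcting codes through pseudo-random graphs. \emph{IEEE Trans. Inf. Theory}, 1992.
\bibitem[ABSS97]{ABSS97} S.~Arora, L.~Babai, J.~Stern and Z.~Sweedyk. The hardness of approximate optima in lattices, codes, and systems of linear equations. \emph{J. Comput. Syst. Sci.}, 1997.
\bibitem[AK98]{AK98} E.~Amaldi and V.~Kann. On the approximability of minimizing nonzero variables or unsatisfied relations in linear systems. \emph{Theor. Comput. Sci.}, 1998.
\bibitem[AVYZ09]{AVYZ09} F.~Alqallaf, S.~Van Aelst, V.~Yohai and R.~Zamar. Propagation of outliers in multivariate data. \emph{Ann. Statist.}, 2009.
\bibitem[BL24]{BL24} V.~Bhattiprolu and E.~Lee. Inapproximability of sparsest vector in a real subspace. Preprint, 2024.
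\bibitem[BP21]{BP21} A.~Bakshi and A.~Prasad. Robust linear regression: optimal rates in polynomial time. \emph{STOC}, 2021.
\bibitem[BS06]{BS06} E.~Ben-Sasson and M.~Sudan. Robust locally testable codes and products of codes. \emph{Random Struct. Algorithms}, 2006.
\bibitem[Che10]{Che10} M.~Cheraghchi. \emph{Applications of Derandomization Theory in Coding}. PhD thesis, EPFL, 2010.
\bibitem[CKK26]{CKK26} C.~Caramanis, A.~Kalavasis and A.~Kouridakis. Statistical obstructions and algorithms in learning with partial missingness. arXiv:2612.36050.
\bibitem[DDKLP25]{DDKLP25} I.~Diakonikolas, J.~Diakonikolas, D.~M. Kane, J.~C.~H. Lee and T.~Pittas. Linear regression under missing or corrupted coordinates. arXiv:2509.19242.
\bibitem[DKP26]{DKP26} I.~Diakonikolas, D.~M. Kane and T.~Pittas. High-dimensional Gaussian mean estimation under realizable contamination. arXiv:2603.16798.
\bibitem[DKS19]{DKS19} I.~Diakonikolas, W.~Kong and A.~Stewart. Efficient algorithms and lower bounds for robust linear regression. \emph{SODA}, 2019.
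\bibitem[DR06]{DR06} I.~Dinur and O.~Reingold. Assignment testers: towards a combinatorial proof of the PCP theorem. \emph{SIAM J. Comput.}, 2006.
\bibitem[FKT15]{FKT15} D.~Foster, H.~Karloff and J.~Thaler. Variable selection is hard. \emph{COLT}, 2015.
\bibitem[Gao26]{Gao26} S.~Gao. Mathematics and efficiency of Song's CVP hardness reduction. arXiv:2610.39211.
\bibitem[GLS88]{GLS88} M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem[GUV09]{GUV09} V.~Guruswami, C.~Umans and S.~Vadhan. Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes. \emph{J. ACM}, 2009.
\bibitem[KKM18]{KKM18} A.~Klivans, P.~Kothari and R.~Meka. Efficient algorithms for outlier-robust regression. \emph{COLT}, 2018.
\bibitem[KSS18]{KSS18} P.~Kothari, J.~Steinhardt and D.~Steurer. Robust moment estimation and improved clustering via sum of squares. \emph{STOC}, 2018.
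\bibitem[LPRT21]{LPRT21} Z.~Liu, J.~Park, T.~Rekatsinas and C.~Tzamos. On robust mean estimation under coordinate-level corruption. \emph{ICML}, 2021.
\bibitem[LZ26]{LZ26} B.~Lin and X.~Zheng. Near-logarithmic inapproximability of parameterized set cover. arXiv:2609.19623.
\bibitem[Mar13]{Mar13} D.~Marx. Completely inapproximable monotone and antimonotone parameterized problems. \emph{J. Comput. Syst. Sci.}, 2013.
\bibitem[Ope26]{Ope26} OpenAI. 2026 report, Chapter 7 (on the closest vector problem), as cited in \cite{Son26}.
\bibitem[Rub76]{Rub76} D.~B. Rubin. Inference and missing data. \emph{Biometrika}, 1976.
\bibitem[Sel79]{Sel79} A.~Selman. P-selective sets, tally languages, and the behavior of polynomial time reducibilities on NP. \emph{Math. Systems Theory}, 1979.
\bibitem[Son26]{Son26} Z.~Song. Hardness of Euclidean closest vector within $n^{1/2-\epsilon}$ and binary nearest codeword within $n^{1-\epsilon}$. IACR ePrint 2026/1655.
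\bibitem[SS96]{SS96} M.~Sipser and D.~Spielman. Expander codes. \emph{IEEE Trans. Inf. Theory}, 1996.
\bibitem[Ver12]{Ver12} R.~Vershynin. Introduction to the non-asymptotic analysis of random matrices. In \emph{Compressed Sensing}, Cambridge University Press, 2012.
\bibitem[VPHK26]{VPHK26} K.~A. Verchand, A.~Pensia, S.~Haque and R.~Kuditipudi. High-dimensional estimation with missing data: statistical and computational limits. arXiv:2603.16712.
\end{thebibliography}

\appendix

\section{Omitted Details from Section~\ref{sec:intro}}

\subsection{Related Work}

\paragraph{Comparison with \cite{LPRT21}} Besides \cite{DDKLP25}, this is the closest earlier work. It studies mean estimation for data in a subspace, with guarantees governed by the least support size $m_A$ of a nonzero vector of that subspace. When the subspace is known, erasures are repaired by solving linear systems. For replacements, the repair step is shown to be NP-hard. This leaves open whether \emph{estimation} is hard, since an estimator need not repair any sample. Theorem~\ref{thm:main}(d) proves hardness of estimation for regression.

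Our parameter satisfies $\tau\ge m_A/d$ and can be far larger. In our hard instances $m_A\le d^{\eps}$, while $\tau$ is constant. Accordingly, our algorithm does not require the samples to be repairable.

\paragraph{Computational Limits in Robust Statistics} Lower bounds for Gaussian problems are usually proved in restricted models such as statistical queries \cite{DKS19}. This includes recent bounds for missing data under realizable contamination \cite{VPHK26,DKP26}. Partial missingness in that model is studied in \cite{CKK26}. There, data-dependent masking affects only a fraction of the samples, whereas our adversary may alter all of them.

\paragraph{Sparse Vectors in Subspaces} Over the reals, subpolynomial inapproximability factors for sparse vectors were proved in \cite{ABSS97,AK98,FKT15,BL24}. For binary nearest codeword, a polynomial factor was obtained in \cite{Ope26} and improved to $n^{1-\eps}$ by Song \cite{Son26}; see also \cite{Gao26}. Those reductions use finite-field algebra. We need a real subspace, sparse vectors that are spread evenly, and equations that can be learned from erased data. For this reason we give a self-contained construction.

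Several of its ingredients have precedents. Linear consistency equations between tables go back to \cite{ABSS97}. Hashing to separate short lists appears in the gap reductions of \cite{Mar13,LZ26}. The use of rows against columns is in the spirit of tensor-code testing \cite{BS06}, and the recursion is in the spirit of \cite{DR06}. The blocks of Section~\ref{sec:hard} combine expander codes \cite{SS96} with the distance amplification of \cite{ABNNR92}.

\subsection{Open Problems}

First, does the separation persist when $\Sigma$ has polynomial condition number? Second, for unknown $\Sigma$, can a polynomial-time algorithm tolerate erasures at rate $\Omega(\tau)$ without the chain of relations in Definition~\ref{def:red}? Third, we have located the threshold for noiseless recovery, but not the optimal error above that threshold or under label noise. Determining it for every covariance remains open.

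\section{Omitted Details from Sections~\ref{sec:alg} and~\ref{sec:hard}}\label{app:proofs}

We use Rudelson's inequality in the following form.

\begin{fact}[{\cite[Theorem 5.48]{Ver12}}]\label{fact:rud}
Let $u_1,\dots,u_n\in\R^k$ be independent with common second moment matrix $M$. Put $\rho^2=\E[\max_i\|u_i\|^2]\log(2k)/n$. Then
\[
\E\Big\|\frac1n\sum_iu_iu_i^\top-M\Big\|=O\big(\|M\|^{1/2}\rho+\rho^2\big).
\]
\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Write $z_i=Jg_i$ with $g_i\sim\cN(0,I_{d+1})$ and $J$ fixed, and let $S=\frac1n\sum_ig_ig_i^\top$. Viewed as vectors in the space of symmetric matrices, the matrices $g_ig_i^\top-I$ have second moment $2\,\mathrm{Id}$. They also satisfy $\E\max_i\|g_ig_i^\top-I\|_F^2=O((d+\log n)^2)$. Apply Fact~\ref{fact:rud} to them and to the $g_i$. If $C_1$ is large, then with probability at least $0.999$,
\[
\|S-I\|\le0.1\qquad\text{and}\qquad\frac1n\sum_i\langle M,g_ig_i^\top-I\rangle^2\le3\|M\|_F^2\quad\text{for all symmetric }M.
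\]

Put $\hat g_i=S^{-1/2}g_i$ and $M'=S^{-1/2}MS^{-1/2}$. The quantity $\frac1n\sum_i\langle M,\hat g_i\hat g_i^\top-I\rangle^2$ is the empirical variance of $g_i^\top M'g_i$. So it is at most $3\|M'\|_F^2\le4\|M\|_F^2$. By Cauchy--Schwarz, the matrix $A=\frac1n\sum_iw_i(\hat g_i\hat g_i^\top-I)$ satisfies $\|A\|_F^2\le4\|w\|^2/n$ for all $w$.

For $W_i=\hat g_i\hat g_i^\top$ we have $\bar W=I$ and
\begin{align*}
\tfrac1np_W(w,v)={}&\|v-Av\|^2+\big(\|A\|_F^2\|v\|^2-\|Av\|^2\big)+\big(\tfrac4n\|w\|^2-\|A\|_F^2\big)\|v\|^2\\
&+\tfrac1n\textstyle\sum_i(1-w_i)^2\|v\|^2+\big(4+\tfrac1n\|w\|^2\big)\|v\|^2 .
\end{align*}
The second term is a sum of squares of bilinear forms in $(w,v)$, by Lagrange's identity applied to each row of $A$. The third is a nonnegative quadratic form in $w$ times $\|v\|^2$. So every term has the form required in (C2). Substituting $S^{1/2}J^\top v$ for $v$ proves (C2) for $(z_iz_i^\top)_i$.

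Next, $\E\|z_i\|^2\le3d\,8^L$, so Markov's inequality gives the bound on $\frac1n\sum_i\|z_i\|^2$. Chebyshev's inequality gives $\hat\sigma\le2\sigma$. Finally, $\|S-I\|\le0.1$ implies $\frac1n\sum_i(v^\top X^{(i)})^2\ge\frac12\|v\|_\Sigma^2$ for all $v$, and
\[
\E\sup_{\|v\|_\Sigma\le1}\Big(\frac1n\sum_i\xi_i\,v^\top X^{(i)}\Big)^2\le\frac{\sigma^2d}{n}.
\]
Expanding the square in \eqref{eq:loss} and using Markov's inequality once more completes the proof. Each of the four events fails with probability at most $0.001$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exp}]
Fix $A$ of size $k\le U/(512\Delta)$ and expose its $\Delta k$ edges one at a time. Each endpoint is uniform on at least $U-k\ge U/2$ values, so it repeats an earlier endpoint with probability at most $2\Delta k/U\le2^{-8}$. There are at least $\Delta k/4$ repeats with probability at most $2^{\Delta k}(2\Delta k/U)^{\Delta k/4}$. There are at most $(eUN/k)^k$ sets of size $k$, so the failure probability for this size is at most
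\[
\Big(2eN\Delta\,2^\Delta\,(2\Delta k/U)^{\Delta/4-1}\Big)^k\le\big(512\,eN\Delta\,2^{-\Delta}\big)^k\le10^{-4k}.
\]
Summing over $k\ge1$ gives the first claim. If $\Delta k$ edges have at least $3\Delta k/4$ distinct endpoints, then at least $2\cdot\frac34\Delta k-\Delta k=\Delta k/2$ endpoints are hit exactly once.
\end{proof}

\end{document}
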